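\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\PL}{{\bf P}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Splitting tangent sequences in quadrics via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A theorem of Van de Ven (\cite{VdV}) says that the tangent sequence
\[0 \lra T_X \lra T_M|_X \lra N_{X/M} \lra 0\]
of a compact submanifold $X$ of $M = \PN_n$ can split only when $X$ is linear. In \cite{Jahnke}, Jahnke took up the same question for other ambient manifolds. Her main result concerns the smooth quadric $Q_n \subset \PN_{n+1}$, and the purpose of this note is to give it a short and elementary proof.

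\vspace{0.2cm}

\noindent {\bf \ref{Qn}~Theorem. }{\em Let $X \subset Q_n$ be a submanifold. If $\dim X \ge 2$, then its tangent sequence splits exactly when $X$ is a linear subspace or a complete intersection subquadric. If $\dim X = 1$ and the sequence splits, then $X$ is rational.}

\vspace{0.2cm}

We know of two earlier proofs. Jahnke first shows that $X$ is rational homogeneous, using the Borel--Remmert theorem (\cite{BoRe}). She then identifies $X$ by Cho and Sato's classification of manifolds with $\bigwedge^2T_X$ ample (\cite{ChoSato}), or by the classification of rational homogeneous manifolds, and recovers the embedding from splitting types on rational curves of low degree. Ding's proof (\cite{Ding}, Theorem~6.12) is differential geometric. He projects global vector fields to $X$ in order to determine the possible tangent spaces, and integrates this information with the help of minimal rational curves and a rigidity theorem of Zhang (\cite{Zhang}).

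Here we view a splitting as a projector $p$ of $T_{Q_n}(-1)|_X$. This bundle carries a quadratic form, so $p$ has an adjoint $p^t$. The point is that {\em $p + p^t$ comes from a constant matrix}, because the hyperplane sections of $X$ are connected. On the linear span of $X$ this matrix is a scalar, equal to $1$ or $2$. The first value gives the linear subspaces, the second the subquadrics. The whole proof consists of Lemma~\ref{const} and Section~\ref{secQ}. It needs no classification, no homogeneity of $X$, no study of rational curves in $X$, and not even Van de Ven's theorem.

The idea of turning a splitting into constant linear data is not new. Beauville and M\'erindol (\cite{BM}) lift the splitting of a hyperplane section to a constant vector, and Floris and H\"oring (\cite{FH2}) build on this to classify the divisors with splitting tangent sequence in rational homogeneous manifolds. Our contribution is to pass to $p + p^t$, which makes such an argument work on the quadric in every codimension. For general rational homogeneous $M$, which we do not treat, see \cite{FH1}.

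\vspace{0.2cm}

The same lemma also handles the blow-up of $\PN_n$ in a point, where \cite{Jahnke} relies on a classification of almost homogeneous varieties. In dimension at least $2$ we recover Jahnke's list. For curves, the list in the arXiv version of \cite{Jahnke} has to be enlarged (Remark~\ref{more}).

\vspace{0.2cm}

\noindent {\bf \ref{blowup}~Theorem. }{\em Let $M$ be the blow-up of $\PN_n$ in a point, with projection $\pi: M \to \PN_{n-1}$. The submanifolds of $M$ with splitting tangent sequence are (i) the linear subspaces of the exceptional divisor, (ii) the strict transforms of linear subspaces, (iii) the curves mapped isomorphically onto a line by $\pi$.}

\section{Projectors and hyperplane sections}

We fix the notation and prove the one global statement that the argument needs.

\begin{notation} \label{not}
We work over $\KC$. Varieties are irreducible and reduced; submanifolds are compact, connected and of positive dimension. On a projective manifold, holomorphic maps of vector bundles are algebraic, so we need not distinguish the two.

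For a vector space $V$, let $\PL(V)$ be the space of lines in $V$. We use the same letter for a point of $\PL(V)$ and a vector representing it. If $x$ is a smooth point of an $m$-dimensional variety $X \subset \PL(V)$, then $T_x \subset V$ denotes the tangent space at $x$ of the affine cone over $X$. It has dimension $m+1$, contains $x$, and lies in the linear span of the cone. The fiber of $T_X(-1)$ at $x$ is $T_x/\KC x$. A bar denotes the class of a vector modulo $\KC x$.

The tangent sequence of $X \subset M$ splits if and only if $T_X \to T_M|_X$ has a left inverse. Equivalently, $T_X$ is the image of a {\em projector} of $T_M|_X$, that is, an endomorphism $p$ with $p^2 = p$. Twisting by a line bundle does not affect this condition.
\end{notation}

\begin{lemma} \label{const}
Let $X$ be a normal projective variety of dimension at least $2$ and let $\nu: X \to \PL(V)$ be a finite morphism, for instance an embedding. Then every regular function on
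\[I = \{(x, \ell) \in X \times V^* \mid \ell(\nu(x)) = 0\}\]
is a polynomial in $\ell$ alone.
\end{lemma}

\begin{proof}
As the total space of a vector bundle on $X$, the set $I$ is a normal variety. The projection $I \to V^*$ is projective, and each of its fibers is either $X$ or the support of an ample divisor on $X$. On a normal projective variety of dimension at least $2$, such a support is nonempty and connected (\cite{Ha}, III.7.9). In the Stein factorization $I \to Z \to V^*$, the finite map $Z \to V^*$ is therefore bijective, hence birational. Since $V^*$ is normal, it is an isomorphism. Thus $\sO(I) = \sO(Z) = \sO(V^*)$.
\end{proof}

\section{Tori and projective space}

This section shows the method in its simplest cases and prepares for the blow-up. It is not used for the quadric.

\begin{example}
Let $M$ have trivial tangent bundle, as a complex torus does. A projector of $T_M|_X$ is a holomorphic matrix on $X$, hence constant, and so its image is a trivial bundle. Conversely, if $T_X$ is trivial, then $T_X \to T_M|_X$ is a constant injective matrix and has a left inverse. So the tangent sequence splits exactly when $X$ is parallelisable. This is Theorem~3.2 of \cite{Jahnke}.
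\end{example}

The next two statements are mild extensions of Van de Ven's theorem, which has many proofs, for example \cite{Laksov} and \cite{MoRo}. We claim no originality for them.

\begin{proposition} \label{Pn}
Let $Y \subset \PL(V)$ be a projective variety of dimension at least $2$, and let $U \subset Y$ be a smooth open subset whose complement has codimension at least $2$. If the tangent sequence of $U$ in $\PL(V)$ splits algebraically, then $Y$ is linear.
\end{proposition}

\begin{proof}
For $x \in U$, let $p_x$ be the given projector of $V/\KC x$ onto $T_x/\KC x$. Form $I$ for the normalization of $Y$. For $v \in V$, the function $(x,\ell) \mapsto \ell(p_x\bar v)$ is regular on $I$ outside codimension $2$, and so extends to $I$. By Lemma~\ref{const} it is a polynomial in $\ell$. It is homogeneous of degree one in $\ell$ and linear in $v$, so it equals $\ell(Av)$ for some endomorphism $A$ of $V$. This means
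\[p_x\bar v = \overline{Av} \qquad \mbox{for all } x \in U, \; v \in V.\]
Taking $v = x$, we see that every $x \in U$ is an eigenvector of $A$. As $U$ is irreducible, $A$ is a scalar on the span $W$ of $U$. The scalar is $1$, since $p_x$ is the identity on $T_x/\KC x$. Hence $W/\KC x$ lies in the image of $p_x$, so $W = T_x$ and $Y = \PL(W)$.
\end{proof}

For curves we project an Euler vector field, a device also used in \cite{Ding}.

\begin{lemma} \label{Pncurves}
Let $C$ be a smooth projective curve and $f: C \to \PN_n$ a morphism such that $df: T_C \to f^*T_{\PN_n}$ has a left inverse $s$. Then $f$ is an isomorphism onto a line.
\end{lemma}

\begin{proof}
Choose $c \in C$, a hyperplane $H$ not containing $f(c)$, and affine coordinates $z_i$ on $\PN_n \setminus H$ centered at $f(c)$. The vector field $\xi = \sum z_i\,\partial/\partial z_i$ extends to $\PN_n$ and vanishes along $H$. So $s(f^*\xi)$ vanishes on the divisor $f^*H$. In a local coordinate $t$ at $c$ we have $f^*\xi = t\,df(\partial/\partial t) + O(t^2)$, so $s(f^*\xi)$ also has a simple zero at $c$. Therefore $\deg f^*H + 1 \le \deg T_C \le 2$. As $f$ is not constant, $\deg f^*H = 1$, and the claim follows.
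\end{proof}

\section{Quadrics} \label{secQ}

Let $V$ be a vector space of dimension $n+2$ with a nondegenerate symmetric bilinear form $\la\,,\ra$, and let $Q_n \subset \PL(V)$ be the quadric of isotropic lines. Its {\em complete intersection subquadrics} are the sections $Q_n \cap \PL(W)$, where the form is nondegenerate on the subspace $W$.

Let $X \subset Q_n$ be a submanifold of dimension $m$, and let $W \subset V$ be the span of the cone over $X$. The bundle $T_{Q_n}(-1)|_X$ has fibers $x^\perp/\KC x$, and $\la\,,\ra$ induces a nondegenerate form on each of them. A splitting is a projector $p$ of this bundle with image $T_X(-1)$. Its adjoint $p^t$ is again a projector of rank $m$, and
\begin{equation} \label{imker}
  \operatorname{im} p_x = T_x/\KC x, \qquad \ker p_x^t = T_x^\perp/\KC x.
\end{equation}

\noindent We begin with curves.

\begin{proposition} \label{curvesQ}
If $m = 1$ and the tangent sequence splits, then $X$ is rational.
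\end{proposition}

\begin{proof}
Write $\operatorname{im} p_x^t = S_x/\KC x$. The planes $S_x$ form a subbundle $S$ of $V \otimes \sO_X$ containing $\sO_X(-1)$. Since $\operatorname{im} p_x^t \cap \ker p_x^t = 0$, it follows from (\ref{imker}) that the form pairs the line bundles $\operatorname{im} p^t$ and $\operatorname{im} p = T_X(-1)$ perfectly. Hence $S/\sO_X(-1) \simeq T_X^*(1)$ and $\det S^* \simeq T_X$. In other words, $T_X$ is the pullback of the ample Pl\"ucker bundle under
\[X \lra {\rm Gr}(2,V), \qquad x \mapsto S_x.\]
If this map is not constant, then $\deg T_X > 0$. If it is constant, then $X$ is the line $\PL(S_x)$. Either way $X$ is rational.
\end{proof}

\noindent In higher dimension everything follows from one identity.

\begin{proposition} \label{key}
Let $m \ge 2$ and let $p$ be a splitting. Then there is $\lambda \in \{1,2\}$ such that
\begin{equation} \label{scalar}
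  p_x\bar w + p_x^t\bar w = \lambda\bar w \qquad \mbox{for all } x \in X, \; w \in W \cap x^\perp.
\end{equation}
On $T_x/\KC x$, the map $p_x^t$ is multiplication by $\lambda - 1$.
\end{proposition}

\begin{proof}
Use the form to identify $V^*$ with $V$, so that $I = \{(x,a) \in X \times V \mid a \in x^\perp\}$. By Lemma~\ref{const}, the regular function $(x,a) \mapsto 2\la p_x\bar a, \bar a\ra$ on $I$ is a polynomial in $a$. It is homogeneous of degree $2$, so it equals $\la Aa, a\ra$ for a self-adjoint endomorphism $A$ of $V$. Polarizing on $x^\perp$ gives
\begin{equation} \label{polar}
  \la Aa, b\ra = \la p_x\bar a + p_x^t\bar a, \bar b\ra \qquad \mbox{for all } x \in X, \; a, b \in x^\perp.
\end{equation}
For $a = x$ the right hand side is zero, so $Ax \in (x^\perp)^\perp = \KC x$. Thus every point of $X$ is an eigenvector of $A$. Being irreducible, $X$ lies in one of the finitely many eigenspaces, so $A$ is a scalar $\lambda$ on $W$. Now put $a = w$ in (\ref{polar}). Since the form on $x^\perp/\KC x$ is nondegenerate, we obtain (\ref{scalar}).

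For $w \in T_x \subset W \cap x^\perp$ we have $p_x\bar w = \bar w$, and so $p_x^t\bar w = (\lambda - 1)\bar w$. Hence $\lambda - 1$ is an eigenvalue of a projector, that is, $0$ or $1$.
\end{proof}

\begin{theorem}[Jahnke] \label{Qn}
Let $X \subset Q_n$ be a submanifold. If $\dim X \ge 2$, then its tangent sequence splits exactly when $X$ is a linear subspace or a complete intersection subquadric. If $\dim X = 1$ and the sequence splits, then $X$ is rational.
\end{theorem}

\begin{proof}
If $X = \PL(W)$ is linear, then $T_x = W$; let $r: V \to W$ be any linear projection. If $X = Q_n \cap \PL(W)$ with $W$ nondegenerate, then $T_x = W \cap x^\perp$; let $r: V \to W$ be the orthogonal projection. In both cases $r$ maps $x^\perp$ into $T_x$ and is the identity on $T_x$, so it induces a splitting.

Conversely, let $p$ be a splitting. By Proposition~\ref{curvesQ} we may assume $m \ge 2$. Proposition~\ref{key} leaves two cases.

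\vspace{0.2cm}

1.) $\lambda = 2$. Then $p_x^t$ is the identity on $T_x/\KC x$. As $p_x^t$ has rank $m$, this space is its whole image. So the left hand side of (\ref{scalar}) always lies in $T_x/\KC x$, which gives
\[W \cap x^\perp = T_x.\]
In particular $\dim W \le m+2$. If $\dim W = m+1$, then $X = \PL(W)$. Otherwise $W \not\subset x^\perp$, so the form is not zero on $W$, and $Q_n \cap \PL(W)$ is a quadric hypersurface in $\PL(W) \simeq \PN_{m+1}$. It contains the hypersurface $X$, which spans $\PL(W)$ and so has degree at least $2$. Hence $X = Q_n \cap \PL(W)$ as schemes, and $W$ is nondegenerate because $X$ is smooth.

\vspace{0.2cm}

2.) $\lambda = 1$. Then $p_x^t$ vanishes on $T_x/\KC x$, so $T_x \subset T_x^\perp$ by (\ref{imker}). On the other hand, if $w \in W \cap T_x^\perp$, then $p_x^t\bar w = 0$, and (\ref{scalar}) gives $\bar w = p_x\bar w \in T_x/\KC x$. Thus
\[W \cap T_x^\perp = T_x \qquad \mbox{for all } x \in X.\]
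Let $f(z_0, \dots, z_m)$ be a local parametrization of the cone over $X$, away from the vertex. Its partial derivatives $f_i$ form a basis of $T_x$ at $x = f(z)$, so $\la f_j, f_k\ra = 0$ identically. Differentiating shows that $c_{ijk} = \la f_{ij}, f_k\ra$ is skew in $j,k$. It is also symmetric in $i,j$, and such a tensor is well known to vanish:
\[c_{ijk} = -c_{ikj} = -c_{kij} = c_{kji} = c_{jki} = -c_{jik} = -c_{ijk}.\]
Hence $f_{ij} \in W \cap T_x^\perp = T_x$. Every partial derivative of $f_0 \wedge \dots \wedge f_m$ is then a multiple of $f_0 \wedge \dots \wedge f_m$, so $T_x$ is locally constant. As $X$ is connected, $T_x$ is a fixed space $T$. Then $X \subset \PL(T)$, and both have dimension $m$. So $X$ is linear.
\end{proof}

\begin{remark}
The hypothesis $m \ge 2$ enters only through the connectedness of hyperplane sections, and it cannot be dropped. The graph of any morphism $\PN_1 \to \PN_1$ is a retract of $Q_2 = \PN_1 \times \PN_1$, so there are curves of every degree with splitting tangent sequence (compare \cite{Jahnke}, Proposition~4.1).
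\end{remark}

\section{The blow-up of a point in projective space}

Let $\varphi: M \to \PN_n = \PL(V)$, $n \ge 2$, be the blow-up of a point $o$, with exceptional divisor $E$. We view $M$ as the incidence variety in $\PL(V) \times \PL(V/\KC o)$. The second projection $\pi: M \to \PN_{n-1}$ is a $\PN_1$-bundle. Put $H = \varphi^*\sO(1)$. Then $\pi^*\sO(1) = H - E$ and $-K_M = (n+1)H - (n-1)E$, so the relative tangent bundle $T_\pi$ has class $H + E$.

\begin{theorem} \label{blowup}
The submanifolds $X \subset M$ with splitting tangent sequence are
\begin{itemize}
 \item[(i)] the linear subspaces of $E$,
 \item[(ii)] the strict transforms of linear subspaces of $\PN_n$,
 \item[(iii)] the curves mapped isomorphically onto a line by $\pi$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $X$ in the list is a holomorphic retract of a neighborhood, and the differential of the retraction is a splitting. Indeed, suppose $X$ is the strict transform of $\PL(W)$ with $o \in W$. A linear projection $V \to W$ and the induced map $V/\KC o \to W/\KC o$ then give the retraction. In all other cases $\pi$ maps $X$ isomorphically onto a linear subspace, and we compose $\pi$, a linear projection onto $\pi(X)$, and $(\pi|_X)^{-1}$.

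Conversely, let $s: T_M|_X \to T_X$ be a splitting. If $X \subset E$, restrict $s$ to $T_E|_X$; then \ref{Pn} and \ref{Pncurves} give (i). Assume $X \not\subset E$. If $\dim X \ge 2$, Proposition~\ref{Pn} applies to $Y = \varphi(X)$ and $U = Y \setminus \{o\}$, and gives (ii).

Now let $X$ be a curve. If $H.X = 1$, we are in case (ii). If $E.X = 0$, the same holds by Lemma~\ref{Pncurves}, applied to $\varphi|_X$. Otherwise
\[\deg T_\pi|_X = H.X + E.X \ge 3 > \deg T_X,\]
so $s$ vanishes on $T_\pi|_X$. It therefore induces a left inverse of $d(\pi|_X)$, and Lemma~\ref{Pncurves} gives (iii).
\end{proof}

\begin{remark} \label{more}
In place of (iii), Theorem~6.3 of \cite{Jahnke} (arXiv version) lists only the strict transforms of conics through $o$ and of plane cubics with a node at $o$. There are more. Take any irreducible plane curve of degree $d \ge 2$ with multiplicity $d-1$ at $o$, for example $y^{d-1} = x^d$. Its strict transform has degree one with respect to $H - E$. So $\pi$ maps it finitely and birationally, hence isomorphically, onto a line, and its tangent sequence splits.
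\end{remark}

\end{document}
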